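\documentclass[aps,apl,twocolumn,floatfix,letterpaper]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Complete microwave near-field sensing with one ion and one transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
AC Zeeman shifts on two transitions of a trapped ion have been used to measure the five parameters of a first-order, two-dimensional model of a microwave near-field. We prove that the shift on one transition determines the entire three-dimensional field. Its absolute value in an arbitrarily small volume, at a fixed bias field, fixes all amplitudes and phases everywhere outside the conductors, up to one constant phase. Under an explicit condition on the transition, this holds for every bounded source and almost every bias direction. For planar circuits it holds for every in-plane bias direction. If the planar currents have $N$ unknown complex amplitudes, $4N-2$ generic ion positions suffice, with an error bound linear in the noise. The condition is met by the field-independent qubit of $^9$Be$^+$ at 22.3\,mT. The results are analytical and assume the quasistatic field equations.
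\end{abstract}

\maketitle

Microwave near-fields of microfabricated conductors drive quantum logic gates between trapped ions~\cite{ospelkaus2008,ospelkaus2011}. These gates depend on the amplitude, polarization and phase of the field on the micron scale, all of which are affected by eddy currents. The ion is the natural probe of such a field. Its second-order level shifts, however, depend only on the moduli of the three polarization components defined by the static bias field. At any one point they carry no information on the phases of these components.

One remedy is to assume a field shape and fit its parameters~\cite{ospelkaus2011,warring2013}. Wahnschaffe \textit{et al.}~\cite{wahnschaffe} showed that a 2D field, expanded to first order around an intensity minimum, has five parameters. They measured these by mapping the AC Zeeman shifts of two transitions, and their model was later applied to a multilayer trap~\cite{hahn2019}. It leaves out the third field component and the field curvature, although the product of offset field and curvature enters the shift at the same order in position as the squared gradient. The other remedy is to add measurements. B\"ohi \textit{et al.}~\cite{boehi2010} obtain amplitudes and relative phases from nine maps, taken on three transitions for three bias directions. The spatial dependence of the common phase then requires a reference microwave. Recently, Wang \textit{et al.}~\cite{wang2026} extracted the three amplitudes of a microwave electric field and one phase combination from a single Rydberg spectrum, while axial symmetry hid the other combination. A third source of information is the field equation itself. Backus~\cite{backus1968} showed that a real potential field of bounded sources is fixed up to sign by its intensity in a volume. For complex scalar solutions of the Helmholtz equation in 3D, Jaming and P\'erez-Esteva~\cite{jaming2017} proved uniqueness up to a phase and complex conjugation under additional assumptions. Neither result covers a complex vector field observed through a polarization-dependent shift.

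Here we show that one shift map determines the full complex 3D field, with no truncation, no intensity minimum, no change of bias and no reference field (Table~\ref{tab:compare}). Let the conductors lie in a compact set with connected exterior, and write the field as $\mathrm{Re}(\vec B e^{-i\omega\tau})$. By a \emph{near-field} we mean a complex solution of $\mathrm{div}\,\vec B=0$ and $\mathrm{rot}\,\vec B=0$ in the exterior which vanishes at infinity and has no net flux. The Biot--Savart field of any system of closed currents in the conductors is of this kind. We take $z$ along the bias field and set $B_\pm=B_x\pm iB_y$. By axial symmetry, the AC Zeeman shift of a nondegenerate level $i$ is
\begin{equation}
S[\vec B]=h_+|B_+|^2+h_z|B_z|^2+h_-|B_-|^2 .
\label{eq:shift}
\end{equation}
For coupling to the electron spin $\vec J$, second-order perturbation theory gives, in units of $(g_J\mu_B/2\hbar)^2$,
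\begin{equation}
\begin{split}
h_z&=\sum_j\Big(\frac{|\langle j|J_z|i\rangle|^2}{\omega_{ij}+\omega}
+\frac{|\langle j|J_z|i\rangle|^2}{\omega_{ij}-\omega}\Big),\\
h_\pm&=\frac14\sum_j\Big(\frac{|\langle j|J_+|i\rangle|^2}{\omega_{ij}\mp\omega}
+\frac{|\langle j|J_-|i\rangle|^2}{\omega_{ij}\pm\omega}\Big),
\end{split}
\label{eq:weights}
\end{equation}
where $\hbar\omega_{ij}=E_i-E_j$. The shift of a transition has the same form, with the differences of these weights. From now on the $h$'s denote those differences, which may have any signs. We require
\begin{equation}
\begin{gathered}
d\neq0,\qquad \nu\equiv 2\kappa/d\notin\mathbb Z,\\
\kappa\equiv h_+-h_-,\qquad d\equiv h_z-h_+-h_- .
\end{gathered}
\label{eq:nu}
\end{equation}
The numbers $\kappa$ and $d$ measure the vector and tensor parts of the shift. Note that Eq.~(\ref{eq:nu}) implies $\kappa\ne0$.

\begin{table}[tb]
\begin{ruledtabular}
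\begin{tabular}{lccl}
 & Transitions & Bias axes & Result\\
Ref.~\cite{wahnschaffe} & 2 & 1 & five 2D parameters\\
Ref.~\cite{boehi2010} & 3 & 3 & $\vec B$ up to a local phase\\
This work & 1 & 1 & $\vec B$ up to one phase
\end{tabular}
\end{ruledtabular}
\caption{Information obtained without a reference field. The first two rows are experimental methods based on 2D maps. The last row is a theoretical result for a map in a volume.}
\label{tab:compare}
\end{table}

Outside a large sphere, a near-field is the gradient of a sum of multipole potentials of degrees $1,2,\ldots$. We call the lowest nonzero term,
\begin{equation}
u=r^{-l-1}\sum_{\mu=-l}^{l}u_\mu Y_{l\mu},
\end{equation}
the \emph{leading multipole}. With $L=l+1$, define
\begin{multline}
\lambda_\mu=h_+(\mu+1)(L+\mu)(L+\mu+1)+h_z\,\mu(L^2-\mu^2)\\
+h_-(\mu-1)(L-\mu)(L-\mu+1).
\label{eq:lambda}
\end{multline}
We impose two conditions on $u$ and none on the higher multipoles:
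\begin{enumerate}
\item[(A)] The largest and the smallest $\mu$ with $u_\mu\ne0$ are opposite and nonzero.
\item[(B)] $\Lambda\equiv\sum_\mu\lambda_\mu|u_\mu|^2\neq0$.
\end{enumerate}
Our main result is the following theorem. \emph{Let the transition satisfy Eq.~(\ref{eq:nu}), and let $\vec B$ be a near-field satisfying (A) and (B). If $\vec C$ is any near-field with $|S[\vec C]|=|S[\vec B]|$ on a nonempty open set, then $\vec C=e^{i\chi}\vec B$ throughout the exterior, for a real constant $\chi$.} No condition is placed on the competing field $\vec C$. The absolute values matter because the Ramsey method used in Ref.~\cite{wahnschaffe} does not give the sign of the shift.

Conditions (A) and (B) are mild. From Eq.~(\ref{eq:lambda}),
\begin{equation}
\lambda_\mu+\lambda_{-\mu}=2\kappa(L+1)(L+2\mu^2),
\label{eq:even}
\end{equation}
which has the same sign for all $\mu$. This has two consequences. First, \emph{every nonzero field of closed currents in a plane containing the bias direction satisfies (A) and (B).} Its potential is odd under reflection in that plane, so that $u_0=0$ and $|u_\mu|=|u_{-\mu}|$. This gives (A), and Eq.~(\ref{eq:even}) gives (B). The same holds for thick conductors whose currents are mirror-symmetric about the plane. Second, \emph{every nonzero near-field satisfies (A) and (B) for almost every bias direction.} Each $|u_\mu|^2$ is a polynomial in the unit vector along the bias. By the orthogonality of the rotation matrices, its average over directions is positive and independent of $\mu$. The average of $\Lambda$ is then nonzero by Eq.~(\ref{eq:even}). Hence $|u_lu_{-l}|^2\Lambda$ is a polynomial which does not vanish identically on the sphere, and both conditions hold wherever it is nonzero.

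As an example of Eq.~(\ref{eq:nu}), take the setting of Ref.~\cite{wahnschaffe}, where a bias field of 22.3\,mT lies in the plane of the chip. One of the two transitions used there is the field-independent qubit $|F,m_F\rangle=|2,1\rangle\leftrightarrow|1,1\rangle$ of $^9$Be$^+$. Neglecting the nuclear moment, the Breit--Rabi formula puts $|2,2\rangle$, $|2,1\rangle$, $|1,1\rangle$, $|2,0\rangle$, $|1,0\rangle$ at $-1$, $-\sqrt3$, $\sqrt3$, $-\sqrt5$, $\sqrt5$ times 312.5\,MHz, up to a common offset. From either qubit state, the squared matrix elements are $1/4$ for $J_z$ to the other qubit state, $1/2$ for $J_+$ to $|2,2\rangle$, and $(1\pm1/\sqrt5)/4$ for $J_-$ to $|2,0\rangle$ and $|1,0\rangle$, respectively. At the drive frequency of 1093\,MHz, Eq.~(\ref{eq:weights}) gives $h_+:h_z:h_-\approx-0.19:-48:0.62$. Thus $\nu\approx0.03$, and this transition satisfies Eq.~(\ref{eq:nu}).

We now prove the theorem. Like Refs.~\cite{backus1968,jaming2017}, we work with expansions in spherical harmonics. Our main tool is the classical description of a harmonic polynomial by its values on the complex cone $r^2=0$, which goes back to Sylvester and is equivalent to Majorana's representation of a spin~\cite{dennis2004}. Let $\mathcal H_l$ be the space of homogeneous harmonic polynomials of degree $l$, and substitute
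\begin{equation}
x+iy=1,\qquad z=t,\qquad x-iy=s-t^2,
\label{eq:subst}
\end{equation}
so that $r^2=s$. A homogeneous polynomial of given degree is determined by its image under Eq.~(\ref{eq:subst}). If $Q(x+iy,z)$ is homogeneous of degree $l-2k$, then
\[
\nabla^2(r^{2k}Q)=2k(2l+1-2k)\,r^{2k-2}Q+r^{2k}\partial_z^2Q .
\]
The image of $P\in\mathcal H_l$ is therefore
\begin{equation}
\begin{gathered}
\mathcal E_l[U]=\sum_{k\ge0}a_{l,k}\,s^k\,U^{(2k)}(t),\\
a_{l,0}=1,\qquad 2k(2l+1-2k)\,a_{l,k}=-a_{l,k-1},
\end{gathered}
\label{eq:ext}
\end{equation}
where $U(t)$ is its value at $s=0$. We call $U$ the \emph{symbol} of $P$ and of the multipole $P/r^{2l+1}$. The symbol of $r^lY_{l\mu}$ is a nonzero multiple of $t^{l-\mu}$. Symbols thus identify $\mathcal H_l$ with the polynomials of degree at most $2l$, which transform under rotations as binary forms of degree $2l$. In particular, products and Wronskians of symbols are rotationally covariant. We write $U^*$ for the symbol of the complex conjugate function $\bar P$.

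Let $u$ and $v$ be multipoles of degrees $l$ and $m$ with symbols $U$ and $V$, and put
\[
L=l+1,\quad M=m+1,\quad p=2l+1,\quad q=2m+1 .
\]
For $u=P/r^p$ we have $\nabla u=(r^2\nabla P-pP\,\vec r)/r^{p+2}$. Its components $(\nabla u)_a$, with $a=+,z,-$, are multipoles of degree $L$ with symbols $-pU$, $-ptU$ and $pt^2U$. Define $\langle u,v\rangle=\sum_a h_a\overline{(\nabla u)_a}(\nabla v)_a$. Since $\overline{(\nabla u)_\pm}=(\nabla\bar u)_\mp$, the substitution (\ref{eq:subst}) gives
\begin{equation}
\begin{gathered}
\frac{r^{p+q+4}}{pq}\langle u,v\rangle\;\mapsto\;
\Pi\big[\eta(t_1,t_2)\,U^*(t_1)V(t_2)\big],\\
\eta(t_1,t_2)=h_zt_1t_2-h_+t_1^2-h_-t_2^2 .
\end{gathered}
\label{eq:product}
\end{equation}
Here $\Pi$ applies $\mathcal E_L$ in $t_1$ and $\mathcal E_M$ in $t_2$, and then restricts to the diagonal $t_1=t_2=t$. It represents the pointwise product of an element of $\mathcal H_L$ with one of $\mathcal H_M$. Write $\partial_{1,2}$ for the derivatives in $t_{1,2}$, and $D=\partial_2-\partial_1$. On the diagonal, $\eta=d\,t^2$ and $D\eta=2\kappa t$.

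The first step is to show that the data fix the leading multipole. Both shifts are real analytic on a connected set, so equality of their squares on an open set gives $S[\vec B]=\varepsilon S[\vec C]$ everywhere, with one sign $\varepsilon=\pm1$. The most slowly decaying term of $S[\vec B]$ is $\langle u,u\rangle$. It is nonzero, because its coefficient of $s^0$ in Eq.~(\ref{eq:product}) is $d\,t^2U^*U$. The leading multipole of $\vec C$ therefore has the same degree $l$. Let $W$ be its symbol, and set
\[
F=\eta\,U^*(t_1)U(t_2),\qquad \tilde F=\varepsilon\eta\,W^*(t_1)W(t_2).
\]
Then $\Pi F=\Pi\tilde F$. At order $s^0$, this says that $F=\tilde F$ on the diagonal, or
\begin{equation}
U^*U=\varepsilon W^*W .
\label{eq:order0}
\end{equation}
At order $s^1$, it says that $(\partial_1^2+\partial_2^2)(F-\tilde F)=0$ on the diagonal. Now $2(\partial_1^2+\partial_2^2)=(\partial_1+\partial_2)^2+D^2$, and $\partial_1+\partial_2$ differentiates along the diagonal. Hence $D^2F=D^2\tilde F$ there. On the diagonal we also have
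\[
\frac{D^2F}{F}=D^2\ln\eta+(\ln U^*U)''
+\Big(\frac{\nu}{t}+\frac{U'}{U}-\frac{{U^*}'}{U^*}\Big)^2 ,
\]
and likewise for $\tilde F$. The first two terms agree by Eq.~(\ref{eq:order0}), so
\begin{equation}
\frac{\nu}{t}+\frac{U'}{U}-\frac{{U^*}'}{U^*}
=\pm\Big(\frac{\nu}{t}+\frac{W'}{W}-\frac{{W^*}'}{W^*}\Big).
\end{equation}
We eliminate $W^*$ with Eq.~(\ref{eq:order0}). The lower sign gives $\nu/t={U^*}'/U^*-W'/W$. The right side has an integer residue at $t=0$, contrary to Eq.~(\ref{eq:nu}). The upper sign gives $W'/W=U'/U$, so $W=cU$ with $\varepsilon|c|^2=1$. Thus $\varepsilon=1$, and after multiplying $\vec C$ by a constant phase we may assume that both fields have the leading multipole $u$.

The second step restricts the multipole at which the fields can first differ. Suppose that $\vec C\ne\vec B$, and let $v$, of degree $m>l$, be the leading multipole of $\vec C-\vec B$. The term of order $r^{-l-m-4}$ in $S[\vec C]-S[\vec B]=0$ is
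\begin{equation}
\langle u,v\rangle+\langle v,u\rangle=0 .
\label{eq:cross}
\end{equation}
At order $s^0$ this reads $U^*V+UV^*=0$. With the rational function $R=V/U$ we thus have $V^*=-RU^*$, and Eq.~(\ref{eq:cross}) becomes
\begin{equation}
\Pi\big[R(t_2)\,\Omega\big]=0,\qquad \Omega=F(t_1,t_2)-F(t_2,t_1).
\label{eq:omega}
\end{equation}
Let $G(t)$ be the value of $\partial_2\Omega$ on the diagonal. By antisymmetry, $\Omega=\partial_1\partial_2\Omega=0$ and $\partial_2^2\Omega=-\partial_1^2\Omega=G'$ there. Since $a_{L,1}=-1/(2p)$ and $a_{M,1}=-1/(2q)$, order $s^1$ of Eq.~(\ref{eq:omega}) is
\begin{equation}
2p\,R'G=(q-p)\,RG' .
\label{eq:ode}
\end{equation}
By (A), $U$ and $U^*$ vanish at $t=0$ to the same order $n_1$, with $0\le n_1<l$. The part of $\Omega$ of lowest degree is then a nonzero multiple of $\kappa(t_1t_2)^{n_1}(t_2^2-t_1^2)$, and $G$ vanishes to order $\rho_1=2n_1+1$. Let $V$ vanish to order $n_2$, and put $\rho_2=2n_2+1$. Equation~(\ref{eq:ode}) gives $2p(n_2-n_1)=(q-p)\rho_1$, that is,
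\begin{equation}
\theta\equiv\rho_1/p=\rho_2/q<1 .
\label{eq:theta}
\end{equation}
The map $\Pi$ preserves degree if $s$ is given degree two. The part of Eq.~(\ref{eq:omega}) of lowest degree must therefore vanish by itself, which means
\begin{equation}
\frac{\mathcal E_L[t^{n_1+2}]}{\mathcal E_L[t^{n_1}]}
=\frac{\mathcal E_M[t^{n_2+2}]}{\mathcal E_M[t^{n_2}]} .
\label{eq:ratio}
\end{equation}
At $t=1$, and with $A=n(n-1)$, Eq.~(\ref{eq:ext}) gives
\[
\ln\mathcal E_L[t^n]=-\frac{A}{2p}\,s+\frac{A\,[A-p(2n-3)]}{4p^2(p-2)}\,s^2+O(s^3).
\]
The coefficient of $s^2$ in the logarithm of the left side of Eq.~(\ref{eq:ratio}) is thus
\begin{multline*}
\frac{\rho_1(\rho_1^2+3)-p(3\rho_1^2-4\rho_1+3)}{4p^2(p-2)}\\
=\frac{\theta^2(\theta-3)}{4}
+\frac{1-\theta}{8}\Big[\frac3p-\frac{(1-2\theta)(3-2\theta)}{p-2}\Big].
\end{multline*}
For the right side, $p$ is replaced by $q$ at the same $\theta$. Equating the two and dividing by $(1-\theta)(q-p)$, we obtain
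\begin{equation}
\Big(1-\frac2p\Big)\Big(1-\frac2q\Big)
=\Big(1-\frac{2\rho_1}{p}\Big)\Big(1-\frac{2\rho_2}{3q}\Big).
\end{equation}
The integers $\rho_1<\rho_2$ are odd, so $\rho_1\ge1$ and $\rho_2\ge3$. Each factor on the right is therefore at most the corresponding positive factor on the left, and the last factor is positive by Eq.~(\ref{eq:theta}). Equality forces $\rho_1=1$ and $\rho_2=3$. Only one case remains: $q=3p$, the polynomial $G$ has a simple zero at $t=0$, and by Eq.~(\ref{eq:ode}) $R$ is a nonzero multiple of $G$.

The third step excludes this case by means of (B). The kernel $\Omega$ lies in the antisymmetric part of $\mathcal H_L\otimes\mathcal H_L$, which contains each of the spins $1,3,\ldots,2L-1=p$ once. The map $\Omega\mapsto G$ sends $X(t_1)Y(t_2)-Y(t_1)X(t_2)$ to the Wronskian $XY'-YX'$. It is a nonzero covariant map into $\mathcal H_p$, so it is bijective on spin $p$ and vanishes on the other spins. The spin-$p$ part $\Omega_0$ of $\Omega$ is therefore a covariant linear function of $G$. Since $M=L+p$, the expression $\Pi[G(t_2)\Omega_0]$ is a covariant quadratic function of $G$, with values in the homogeneous polynomials of odd degree $L+M$. These polynomials contain only odd spins, while the symmetric square of $\mathcal H_p$ contains only even spins. Hence
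\begin{equation}
\Pi\big[G(t_2)\,\Omega_0\big]=0 ,
\label{eq:pure}
\end{equation}
and Eq.~(\ref{eq:omega}) gives $\Pi[G(t_2)(\Omega-\Omega_0)]=0$.

We claim that $\Omega=\Omega_0$. Otherwise we can write $\Omega-\Omega_0=(t_2-t_1)^{2k-1}\Psi$, with a symmetric polynomial $\Psi$ whose diagonal value $T(t)$ is not identically zero. Here $k\ge2$ because $\Omega$ and $\Omega_0$ have the same $G$, and $k\le L$ because the degree in $t_1$ is at most $2L$. The coefficient of $s^k$ in $\Pi$ is $\sum_{j=0}^k b_j\,\partial_1^{2j}\partial_2^{2k-2j}$, with $b_j=a_{L,j}\,a_{M,k-j}$. On the diagonal, exactly $2k-1$ of the derivatives must act on $(t_2-t_1)^{2k-1}$, and $\partial_1\Psi=\partial_2\Psi=T'/2$. This leaves
\begin{equation}
(\sigma_2-\sigma_1)\,GT'+2\sigma_2\,G'T=0,
\label{eq:T}
\end{equation}
where $\sigma_1=\sum_j jb_j$ and $\sigma_2=\sum_j(k-j)b_j$. All $b_j$ have the sign $(-1)^k$, so $\sigma_2\neq0$. By the recursion in Eq.~(\ref{eq:ext}),
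\[
\sum_j2j(p+2-2j)\,b_j=\sum_j2(k-j)(q+2-2k+2j)\,b_j ,
\]
since both sides equal $-\sum_{j<k}a_{L,j}\,a_{M,k-1-j}$. Subtracting $\sum_j4j(k-j)b_j$ from both sides gives $(p+2-2k)\sigma_1=(q+2-2k)\sigma_2$. With $q=3p$, Eq.~(\ref{eq:T}) becomes
\begin{equation}
p\,GT'=(p+2-2k)\,G'T .
\end{equation}
As $G$ has a simple zero at $t=0$, the polynomial $T$ would vanish there to order $(p+2-2k)/p$. This number lies strictly between 0 and 1, which is impossible.

Thus $\Omega$ has pure spin $p\ge3$. Consider the functional $P_1\otimes P_2\mapsto\oint P_1\hat\ell_zP_2$, where $\hat\ell=-i\vec r\times\nabla$ and the integral is over the unit sphere. It is a component of a covariant map into spin 1, so it vanishes on $\Omega$. It is also antisymmetric, so it vanishes on $F$:
\begin{equation}
\sum_a h_a\oint\overline{(\nabla u)_a}\;\hat\ell_z\,(\nabla u)_a=0 .
\label{eq:angmom}
\end{equation}
On the unit sphere, $\partial_z$ and $\partial_x\pm i\partial_y$ take $r^{-l-1}Y_{l\mu}$ to multiples of $Y_{L\mu}$ and $Y_{L,\mu\pm1}$. The squared moduli of the coefficients are $p/(p+2)$ times $L^2-\mu^2$ and $(L\pm\mu)(L\pm\mu+1)$, respectively~\cite{varshalovich}. The left side of Eq.~(\ref{eq:angmom}) therefore equals $p\Lambda/(p+2)$, which contradicts (B). Hence $\vec C=\vec B$, and the theorem is proved.

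None of the three hypotheses can simply be dropped. If $\nu=0$, a field and its complex conjugate give the same shift. They also do so for any $\nu$ if the potential is symmetric about the bias axis, in which case (B) holds but (A) fails. A less obvious ambiguity arises when only (B) fails. Take the dipole $u=[\xi_+(x+iy)+\xi_-(x-iy)]/r^3$ with real, nonzero $\xi_\pm$ and
\begin{equation}
(h_z+8h_+)\,\xi_+^2=(h_z+8h_-)\,\xi_-^2 ,
\end{equation}
which is possible when the two brackets have the same sign. Then $\Lambda=0$. The analogues of Eq.~(\ref{eq:angmom}) with $\hat\ell_{x,y}$ hold as well, because only $\mu=\pm1$ occur. For $L=2$ the only possible spins in $\Omega$ are 1 and 3, so $\Omega=\Omega_0$. Direct evaluation shows that $G$ is $2\kappa\xi_+\xi_-(t+t^5)$ plus a real multiple of $t^3$, and so $G^*=G$. By Eq.~(\ref{eq:pure}), the multipole $v$ of degree four with symbol $iGU$ solves Eq.~(\ref{eq:cross}). The fields $\nabla(u+v)$ and $\nabla(u-v)$ then have identical shifts everywhere.

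An experiment provides finitely many noisy samples. Let $\vec B=\sum_{k=1}^Nc_k\vec B_k$, where the $\vec B_k$ are linearly independent fields of closed currents in a plane containing the bias. The unknown complex $c_k$ may be, for instance, the loop currents of a mesh covering all electrodes. Up to a common phase they are encoded in the matrix $X=cc^\dagger$, and the shift at $\vec r$ is a linear function $S_{\vec r}(X)$. \emph{Under Eq.~(\ref{eq:nu}), for almost every choice of $4N-2$ positions $\vec r_j$ in any open volume outside the conductors, there is a $\gamma>0$ such that}
\begin{equation}
\max_j\Big||S_{\vec r_j}(X)|-|S_{\vec r_j}(\tilde X)|\Big|\ge\gamma\,\|X-\tilde X\|
\label{eq:stable}
\end{equation}
\emph{for all $X=cc^\dagger$ and $\tilde X=\tilde c\tilde c^\dagger$}, where $\|\cdot\|$ is the trace norm. If the data and a fit to them are each accurate to $\delta$, the error in $X$ is thus at most $2\delta/\gamma$.

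This follows from the theorem by a dimension count known from phase retrieval~\cite{balan2006,amir2023}. For $X\ne\tilde X$, put $Z_\pm=(X\pm\tilde X)/\|X\pm\tilde X\|$, and let $\mathcal Z$ be the closure of the set of pairs $(Z_+,Z_-)$. Each of $X$ and $\tilde X$ has $2N-1$ real parameters and a common scale drops out, so $\mathcal Z$ is a compact semialgebraic set of dimension at most $4N-3$. Throughout $\mathcal Z$, the matrix $Z_+$ is positive semidefinite of rank at most two, and $Z_-$ has at most one eigenvalue of each sign. Each is therefore a nonzero sum or difference of two matrices of the form $cc^\dagger$. By the theorem, and because a nonzero field has a nonzero shift map, neither $S_{\vec r}(Z_+)$ nor $S_{\vec r}(Z_-)$ vanishes identically. Their product is analytic in $\vec r$ and hence nonzero for almost every $\vec r$.

Now split $\mathcal Z$ into finitely many connected analytic manifolds and pick one element from each. For almost every $\vec r_1$, the product is nonzero at all these elements, so its zero set in $\mathcal Z$ is a semialgebraic set of lower dimension. We repeat the argument on this zero set with $\vec r_2$, and so on. After $4N-2$ steps nothing remains, and compactness gives
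\begin{equation}
\max_j|S_{\vec r_j}(Z_+)\,S_{\vec r_j}(Z_-)|\ge\gamma_0>0\quad\text{on }\mathcal Z .
\label{eq:compact}
\end{equation}
For some $j$, the squared shifts therefore differ by at least $\gamma_0\|X+\tilde X\|\,\|X-\tilde X\|$. The sum of their absolute values is at most a constant times $\|X\|+\|\tilde X\|=\|X+\tilde X\|$. Dividing by this sum proves Eq.~(\ref{eq:stable}).

The behavior at infinity enters only as a device in the proof. Equation~(\ref{eq:compact}) involves just the values of the $\vec B_k$ at the ion positions, and it survives any sufficiently small change of the functions $S_{\vec r_j}$. Equation~(\ref{eq:stable}) thus remains valid for a model which includes sufficiently small corrections from retardation, out-of-plane currents or a tilt of the bias field.

We have not evaluated $\gamma$ for any device, and it can be small for three reasons. Extrapolation from a small volume is ill-conditioned. A small $\kappa$, as in the $^9$Be$^+$ example, separates a field only weakly from its complex conjugate. Finally, long straight conductors approach the 2D limit, in which the source is unbounded and one map is not enough. To see this, let $(x',y')$ be coordinates in the plane of a 2D field. The functions $f=B_{x'}-iB_{y'}$ and $g=\overline{B_{x'}+iB_{y'}}$ are holomorphic in $x'+iy'$, and any holomorphic pair defines such a field. For any bias direction, the shift has the form $w_1|f|^2+w_2|g|^2+\mathrm{Re}(w_3fg)$ with constants $w_{1,2}\in\mathbb R$ and $w_3\in\mathbb C$. Suppose that $w_1w_2\ne0$, and set $\zeta=|w_2/w_1|^{1/2}$ and $\varepsilon=\mathrm{sgn}(w_1w_2)$. The exchange $(f,g)\to(\zeta g,\varepsilon f/\zeta)$ then multiplies the shift by $\varepsilon$. For nearly 2D fields, a second transition as used in Ref.~\cite{wahnschaffe} therefore remains useful.

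To summarize, the unsigned AC Zeeman shift of one suitable transition determines every near-field of a bounded source up to a constant phase, for almost every bias direction. For planar circuits with an in-plane bias there are no exceptional fields, and $4N-2$ positions determine $N$ complex currents stably. The five parameters of Ref.~\cite{wahnschaffe} are functions of the field and its gradient at one point, so they are determined along with the third component and all higher derivatives. Because the bias stays fixed, an ion could perform this measurement on its qubit transition at the operating point of a gate. The proof uses only Eq.~(\ref{eq:shift}) and the quasistatic field equations, and so it applies equally to neutral atoms and to other probes with axial symmetry.

\end{document}
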